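# Sharp thresholds for Hamiltonicity of graphs perturbed by a random geometric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an $n$-vertex graph of minimum degree at least $k$, and let $G^d(n,r)$ be a random geometric graph on the same vertices. We determine the sharp threshold for Hamiltonicity of $H\cup G^d(n,r)$ in every dimension and for every $k\ge1$ with $n-2k\to\infty$. For $k=\alpha n$ this gives the optimal constant in a theorem of Espuny Díaz. For $k=o(n)$ it proves his conjecture in a sharp form. In the plane, for $n^{\Omega(1)}\le k=o(n)$, the transition is at $\pi nr^2=\log(n/k)+\log\log(n/k)-\log2+o(1)$.

## 1. Introduction

The random geometric graph $G=G^d(n,r)$ has $n$ labelled vertices placed independently and uniformly in $[0,1]^d$. Two vertices are adjacent if their Euclidean distance is at most $r$. Throughout, $d$ is fixed, $\theta$ is the volume of the unit ball in $\mathbb R^d$, and
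$$\lambda=nr^d .$$
The graph $H$ is deterministic and has the same vertex set as $G$. "A.a.s." means with probability tending to $1$.

### Previous results

Espuny Díaz [5] proved a geometric analogue of the theorem of Bohman, Frieze and Martin [3]. For fixed $\alpha\in(0,1/2)$ there is $C=C(d,\alpha)$ such that $H\cup G$ is a.a.s. Hamiltonian whenever $\delta(H)\ge\alpha n$ and $\lambda\ge C$. His proof needs $C$ to be at least of order $1/\alpha$, while his lower bound has order $\log(1/\alpha)$. He conjectured that $\lambda=C(d)\log(1/\alpha)$ suffices for every $\alpha=\alpha(n)$.

Espuny Díaz and Hyde [7] extended the theorem to powers of Hamilton cycles, again for fixed $\alpha$ and with an unspecified constant. For $G$ alone the sharp threshold is known [2, 4, 12]. To my knowledge these are the best previous results in this model, and the conjecture has remained open.

More is known for perturbation by $G(n,p)$. The sharp threshold was found by Espuny Díaz and Razafindravola [8] for $k=n/2-o(n)$, and by Ma and Yan [9] for $k=o(n)$. The authors of [8] suggest that complete bipartite graphs are extremal for all $k$. The case of fixed $\alpha$ is recorded as open in [9].

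### New results

Let $\operatorname{pc}(F)$ be the least number of vertex-disjoint paths covering a graph $F$, with one-vertex paths allowed. Lemma 5 shows that
$$\rho_d(\lambda)=\lim_{n\to\infty}\frac1n\,\mathbb E\operatorname{pc}\big(G^d(n,(\lambda/n)^{1/d})\big)$$
exists and is a decreasing bijection from $(0,\infty)$ to $(0,1)$.

**Theorem 1.** *Fix $d\ge1$ and $\varepsilon\in(0,1)$. Let $k=k(n)$ be an integer with $1\le k<n/2$, and define $\lambda^*$ as follows.*

*(a) If $k/n\to\alpha\in(0,1/2)$, let*
$$\lambda^*=\lambda_d(\alpha):=\frac1{1-\alpha}\,\rho_d^{-1}\Big(\frac{\alpha}{1-\alpha}\Big).$$

*(b) If $k=o(n)$, let $\lambda^*=\log(n/k)$ for $d=1$, and for $d\ge2$ let*
$$\lambda^*=\frac1\theta\max_{0\le j<d}2^j\log\frac{n^{1-j/d}}{k}.$$

*(c) If $n-2k\to\infty$ and $n-2k=o(n)$, let $\lambda^*=8(n-2k)/(\theta n)$.*

*If $\lambda\ge(1+\varepsilon)\lambda^*$, then for every $H$ with $\delta(H)\ge k$ the graph $H\cup G$ is a.a.s. Hamiltonian. If $\lambda\le(1-\varepsilon)\lambda^*$, then $K_{k,n-k}\cup G$ is a.a.s. not Hamiltonian.*

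Up to passing to subsequences, these cases cover every $k$ with $n-2k\to\infty$. Bounded $n-2k$ is settled at the end of Section 4. We have $\rho_1(\lambda)=e^{-\lambda}$, so $\lambda_1(\alpha)=\frac1{1-\alpha}\log\frac{1-\alpha}{\alpha}$. We do not claim a closed form for $\rho_d$ when $d\ge2$. The terms with $j\ge1$ in (b) come from the boundary of the cube.

For $d\ge2$ and $k=o(n)$ we prove a finer result, which is asymptotically sharp in the minimum degree.

**Theorem 2.** *Fix $d\ge2$ and $\varepsilon>0$.*

*(i) Let $\mu$ be the expected number of vertices of degree one in $G$. Suppose that $\lambda\to\infty$, $\lambda=O(\log n)$ and $\mu\to\infty$. If $\delta(H)\ge(\frac12+\varepsilon)\mu$, then $H\cup G$ is a.a.s. Hamiltonian. If $1\le k\le(\frac12-\varepsilon)\mu$, then $K_{k,n-k}\cup G$ is a.a.s. not Hamiltonian.*

*(ii) Let $n^{1-2/d+c}\le k=o(n)$ for some fixed $c>0$, and let*
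$$\theta nr^d=\log(n/k)+\log\log(n/k)+x$$
*with $x$ fixed. If $x>-\log2$ and $\delta(H)\ge k$, then $H\cup G$ is a.a.s. Hamiltonian. If $x<-\log 2$, then $K_{k,n-k}\cup G$ is a.a.s. not Hamiltonian.*

**Corollary 3** (the conjecture of [5]). *For every $d\ge1$ there is $C$ such that the following holds for every $\alpha=\alpha(n)\in(0,1/2)$. If $\delta(H)\ge\alpha n$, then $H\cup G^d(n,(C\log(1/\alpha)/n)^{1/d})$ is a.a.s. Hamiltonian.*

Theorem 1(a) rests on a result with no geometry in it. An *$\alpha$-random* set contains each vertex independently with probability $\alpha$.

**Theorem 4.** *Fix $\alpha\in(0,1/2)$, $\gamma>0$ and $m\in\mathbb N$. Let $F$ be an $n$-vertex graph whose components have at most $m$ vertices. Suppose that $\mathbb E\operatorname{pc}(F-A)\le(\alpha-\gamma)n$ for an $\alpha$-random set $A$. If $\delta(H)\ge(\alpha-o(1))n$, and $V(F)$ is identified with $V(H)$ by a uniformly random bijection, then $H\cup F$ is a.a.s. Hamiltonian.*

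This also closes a gap in recent work of Mao, Yuan and Zhou [10]. They study the minimum-degree threshold for Hamiltonicity after adding a random $F_0$-factor, where $F_0$ is connected and has $m\ge2$ vertices. Their lower bound is the zero of the strictly increasing function $\alpha\mapsto m\alpha-\mathbb E\operatorname{pc}(F_0-A)$. Their upper bound has the independence number in place of $\operatorname{pc}$. Theorem 4 shows that the lower bound is always the true threshold.

### Methods

The main new idea for Theorem 4 is to reveal the components of $F$ one at a time while maintaining a path cover whose size has negative drift. We finish by absorption, as was done for random matchings in [6].

For $k=o(n)$ we use the tessellation method of [2, 4, 12, 13] and a coarser version of the linked cells of [5]. Two further ingredients give the constant $1/2$: a greedy step in which one vertex can serve two path ends, and an Euler tour argument. Theorem 1(c) follows the strategy of [8], using Pósa rotations. The role of degree-one vertices in path covers of $G(n,p)$ is studied in [1].

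## 2. Conventions

All graphs and parameters form arbitrary sequences, possibly defined only along a subsequence of $n$. Our statements are therefore uniform in the graphs involved. By monotonicity we may assume $\lambda=(1\pm\varepsilon)\lambda^*$ in Theorem 1. We use Azuma's inequality, its bounded-differences forms for independent variables and for random permutations, and Hoeffding's inequality for sampling without replacement.

We rescale so that the vertices lie in $\Omega=[0,\ell]^d$, where $\ell=1/r$, and are adjacent at distance at most $1$. Thus $n=\lambda\ell^d$.

Given the unlabelled point set, the labels are assigned by a uniformly random bijection. So we may first fix $G$ and any structure in it, and then place $H$ on $V(G)$ at random. When $\delta(H)\ge k$, we fix in advance, for each $v\in V(H)$, a set $N(v)$ of exactly $k$ of its $H$-neighbours.

Adding or deleting one vertex or one edge changes $\operatorname{pc}$ by at most $1$. Let $A_0$ be the part of size $k$ in $K_{k,n-k}$. Deleting $A_0$ from a Hamilton cycle shows that
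$$K_{k,n-k}\cup G\text{ is Hamiltonian}\ \Longrightarrow\ \operatorname{pc}(G-A_0)\le k. \tag{1}$$

## 3. Proof of Theorem 4

Take the sets $N(v)$ to have size $k=(\alpha+o(1))n$. We reveal the bijection gradually.

**An absorbing cycle.** Since $\operatorname{pc}(F-A)\ge n-|A|-e(F)$, the hypothesis gives $e(F)\ge\gamma n$. Choose $q=\lfloor\gamma n/(2m^2)\rfloor$ components that contain an edge, and one edge $x_iy_i$ in each. Let $U$ be the union of these components, so $|U|\le\gamma n/2$. Put $p=\lfloor\alpha^2q/8\rfloor$, and reveal the labels on $U$.

Say that $i$ *fits* $(u,v)$ if $x_i\in N(u)$ and $y_i\in N(v)$. This has probability $\alpha^2+o(1)$, also when $u=v$. By bounded differences and a union bound, a.a.s. for all $u,v\in V(H)$,
$$(u,v)\text{ is fitted by at least }\alpha^2p/2\text{ indices }i\le p\text{ and at least }\alpha^2q/2\text{ indices }i\le q. \tag{2}$$

Suppose (2) holds. For $i=1,\dots,p$ choose a new index $j>p$ fitting $(y_i,x_{i+1})$, with $i+1$ read modulo $p$. This is possible because at most $2p<\alpha^2q/2$ indices are excluded. The paths $x_iy_ix_jy_jx_{i+1}$ form a cycle $C$ inside $U$ that contains all the edges $x_iy_i$ with $i\le p$. If (2) fails, let $C$ be empty.

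**Covering the rest by $o(n)$ paths.** For a component $Q$ of $F$ put
$$a(Q)=\mathbb E\big[\operatorname{pc}(F[Q\setminus A])-|Q\cap A|\big].$$
Then $|a(Q)|\le|Q|$, and these numbers sum to at most $-\gamma n$. List the components outside $U$ as $Q_1,\dots,Q_T$ so that $a_i=a(Q_i)$ is non-increasing. Then
$$\sum_{i=1}^Ta_i\le-\gamma n+|U|\le-|U|,\qquad\text{and so}\qquad\sum_{i>s}a_i\le0\ \text{ for every }s. \tag{3}$$

We maintain a cover of the revealed vertices outside $C$ by disjoint paths of $H\cup F$. Let $Z_i$ be its size after step $i$. We start with one-vertex paths, so $Z_0\le|U|$.

Step $i$ reveals the labels on $Q_i$. Call it *active* if $Z_{i-1}\ge\sqrt n$. In an inactive step, add the vertices of $Q_i$ as one-vertex paths. In an active step, proceed as follows.

1. Before revealing $Q_i$, select one end of each current path, and choose a selected end $v$ uniformly at random.
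2. Reveal $Q_i$ and put $A_i=N(v)\cap Q_i$.
3. Suppose at least $2m$ selected ends $u$ satisfy $N(u)\cap Q_i=A_i$. Use each vertex of $A_i$ to join two of their paths, with different paths for different vertices. Then add an optimal path cover of $F[Q_i\setminus A_i]$. This gives
$$Z_i-Z_{i-1}=\operatorname{pc}(F[Q_i\setminus A_i])-|A_i|.$$
4. Otherwise, add the vertices of $Q_i$ as one-vertex paths.

Always $|Z_i-Z_{i-1}|\le m$. There are at most $2^m$ possible sets $N(u)\cap Q_i$. So, whatever the labels on $Q_i$, at most $2m2^m$ choices of $v$ lead to item 4. Its conditional probability is therefore $O(n^{-1/2})$.

Let $R_i$ be the set of labels still unused before step $i$. Call the step *typical* if $|R_i|\ge n^{2/3}$ and
$$\Big|\frac{|N(u)\cap R_i|}{|R_i|}-\frac kn\Big|\le n^{-1/4}\quad\text{for all }u\in V(H).$$
Each $R_i$ is a uniformly random set of a fixed size. By Hoeffding's inequality, a.a.s. all but at most $n^{2/3}$ steps are typical.

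Whether a step is active and typical is determined by the history before it. In such a step, given the history and $v$, the set $A_i$ is within total variation distance $o(1)$ of an $\alpha$-random subset of $Q_i$.

Put $D_i=Z_i-Z_{i-1}$ for active typical steps and $D_i=a_i$ for all other steps. Then $\mathbb E[D_i\mid\text{history}]=a_i+o(1)$ uniformly. By Azuma's inequality and a union bound, a.a.s. $\sum_{i>s}D_i\le\sum_{i>s}a_i+o(n)$ for all $s$ simultaneously.

Let $s$ be the last inactive step, with $s=0$ if there is none. Then a.a.s.
$$Z_T\le Z_s+\sum_{i>s}a_i+o(n).$$
If $s\ge1$ then $Z_s\le\sqrt n+m$, and if $s=0$ then $Z_s\le|U|$. In both cases (3) gives $Z_T=o(n)$.

**Absorption.** For each of the $o(n)$ paths, with ends $u$ and $v$, use (2) to choose a new index $i\le p$ fitting $(u,v)$. Insert the path into $C$ between $x_i$ and $y_i$. The result is a Hamilton cycle. ∎

## 4. Linear minimum degree

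The next lemma is a law of large numbers of a standard type; see [11] for a general theory.

**Lemma 5.** *There is a continuous, strictly decreasing bijection $\rho_d\colon(0,\infty)\to(0,1)$ such that, if $nr^d\to\lambda\in(0,\infty)$, then $\operatorname{pc}(G)/n\to\rho_d(\lambda)$ in mean and in probability. Moreover, $\rho_1(\lambda)=e^{-\lambda}$.*

*Proof.* Fix $L$ and pack $\lfloor\ell/L\rfloor^d$ boxes of side $L$ into $\Omega$. Let $G_L$ be the spanning subgraph of $G$ that keeps only the edges inside boxes. In expectation, $O(n/L)+o(n)$ edges are lost and $o(n)$ vertices lie in no box.

The number of points in a box converges in distribution to $\mathrm{Poisson}(\lambda L^d)$ and has bounded second moment. Hence $\mathbb E\operatorname{pc}(G_L)/n$ converges to a limit depending only on $d$, $\lambda$ and $L$. Letting $L\to\infty$ shows that $\mathbb E\operatorname{pc}(G)/n$ converges to some $\rho_d(\lambda)\le 1$. Moving one point changes $\operatorname{pc}(G)$ by at most $2$, which gives concentration.

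Comparing $\lfloor\lambda r^{-d}\rfloor$ and $\lfloor\lambda'r^{-d}\rfloor$ points at the same radius gives $|\lambda\rho_d(\lambda)-\lambda'\rho_d(\lambda')|\le|\lambda-\lambda'|$. So $\rho_d$ is continuous.

Now keep the points and increase the connection distance from $1$ to a constant $R>1$. In expectation, $\Omega(n)$ pairs at distance in $(1,R]$ form components of the larger graph. Each such pair needs one path instead of two, and no other component needs more paths than its vertices did before. So $\rho_d$ is strictly decreasing.

Counting isolated vertices gives $\rho_d(\lambda)\ge e^{-\theta\lambda}$. Covering $\Omega$ by $O(\ell^d)$ sets of diameter $1$ gives $\rho_d(\lambda)=O(1/\lambda)$. Thus the range is $(0,1)$.

For $d=1$, $\operatorname{pc}(G)-1$ is the number of gaps longer than $1$ between consecutive points. Each gap is that long with probability $(1-r)^n\to e^{-\lambda}$. ∎

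**Proof of Theorem 1(a).** Put $f(\lambda)=(1-\alpha)\rho_d((1-\alpha)\lambda)$. This function is strictly decreasing, and $f(\lambda^*)=\alpha$.

If $\lambda=(1-\varepsilon)\lambda^*$, then a.a.s. $\operatorname{pc}(G-A_0)=(f(\lambda)+o(1))n>k$, and (1) applies.

Let $\lambda=(1+\varepsilon)\lambda^*$ and write $f(\lambda)=\alpha-3\gamma$, so $\gamma>0$. For a graph $J$ let $\phi(J)=\mathbb E_A\operatorname{pc}(J-A)$, where $A$ is $\alpha$-random. Lemma 5 gives $\mathbb E\phi(G)=(f(\lambda)+o(1))n$. Moving a point changes $\phi(G)$ by at most $2$, so a.a.s. $\phi(G)\le(\alpha-2\gamma)n$.

Obtain $F$ from $G_L$ by deleting all edges in boxes with more than $m$ points. The number of points in a box has bounded third moment, so
$$\mathbb E[e(G)-e(F)]=O(n/L)+O_L(n/m)+o(n).$$
Given $\xi>0$, choose $L$ and then $m$ so that this is at most $\xi\gamma n$. With probability at least $1-\xi-o(1)$ we then have $\phi(F)\le(\alpha-\gamma)n$. Conditional on such an unlabelled point set, Theorem 4 applies. Since $\xi$ is arbitrary, $H\cup G$ is a.a.s. Hamiltonian. ∎

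**Proof of Theorem 1(c).** Put $g=n-2k$. Here $\lambda\to0$ and
$$\mathbb E\,e(G)\sim\theta\lambda n/2=4(1\pm\varepsilon)g\to\infty.$$
The expected number of pairs of edges sharing a vertex is $O(\lambda^2n)=o(g)$, and edges on disjoint pairs of vertices appear independently. So a.a.s. $e(G)\sim4(1\pm\varepsilon)g$, and $G$ has a matching containing all but $o(g)$ of its edges. In the same way, a.a.s. $e(G-A_0)\sim(1\pm\varepsilon)g$.

With the minus sign, a.a.s. $\operatorname{pc}(G-A_0)\ge n-k-e(G-A_0)>k$, and (1) applies.

For the plus sign, let $h(J)$ be the least number of edges whose addition makes $J$ Hamiltonian. Adding $g$ universal vertices to $H$ gives a graph satisfying Dirac's condition. Hence $h(H)\le\operatorname{pc}(H)\le g$.

Suppose $J\supseteq H$ and $h(J)\ge1$. Call an ordering $v_1,\dots,v_n$ *cheap* if at most $h(J)-1$ consecutive pairs are non-edges of $J$. A cheap ordering exists. If $v_1v_i\in E(H)$, then reversing $v_1,\dots,v_{i-1}$ gives a cheap ordering starting at $v_{i-1}$. This yields $k$ possible first vertices. For each of them, the same operation at the other end yields $k$ possible last vertices. So at least $k^2$ ordered pairs $(u,v)$ satisfy $h(J+uv)<h(J)$.

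Fix a matching of $\lceil4(1+\varepsilon/2)g\rceil$ edges in the unlabelled graph $G$. Reveal its labels edge by edge, adding the edges to $H$. Only $o(n)$ labels are revealed. So while $h\ge1$, each edge decreases $h$ with conditional probability at least $1/4-o(1)$. By Chernoff's bound, $h$ a.a.s. reaches $0$. ∎

If $n-2k\ge1$ is bounded, then $n\lambda\to\infty$ is necessary and sufficient. Sufficiency follows from (c) with a smaller $k$. If $n\lambda=O(1)$, then $G$ is edgeless with probability at least $\prod_{i<n}(1-i\theta r^d)$, which is bounded away from $0$.

## 5. Frames

A *frame* in a graph $G$ consists of:

- pairwise disjoint cliques, called *nodes*, and a forest $T$ whose vertices are the nodes;
- for each edge of $T$, two *reserved* edges of $G$ between the corresponding nodes, such that all the reserved edges together form a matching;
- a family $\mathcal P$ of vertex-disjoint paths of $G$, vertex-disjoint from the reserved edges, that covers all vertices outside the nodes, with each path containing at least one such vertex.

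A *piece* is the union of the nodes in a component of $T$. A vertex is *free* if it lies on no reserved edge and on no path of $\mathcal P$. We require every piece to contain at least two free vertices. An end of a path of $\mathcal P$ is *loose* if it lies in no node. A one-vertex path counts as having two loose ends.

We use the following parity fact twice.

> (P) Given a tree and a set $O$ of its vertices of even size, the edges can be given multiplicities $1$ or $2$ so that exactly the vertices of $O$ have odd degree.

Indeed, give an edge multiplicity $1$ exactly when it splits $O$ into two odd parts.

**Lemma 6.** *Let $G$ have a frame and at least three vertices, and let $G'\supseteq G$ have the same vertex set. Let $\mathcal L$ be a family of vertex-disjoint paths of $G'$, each with two distinct ends lying in nodes. Suppose $\mathcal L$ is vertex-disjoint from the reserved edges and covers all vertices outside the nodes. View each path as an edge or loop between the pieces containing its ends. If this multigraph on the pieces is connected and has even degrees, then $G'$ is Hamiltonian.*

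*Proof.* View $\mathcal L$ as a multigraph on the nodes. Each piece contains an even number of nodes of odd degree. By (P), we can add one or two reserved edges for each edge of $T$ so that all degrees become even. The resulting multigraph is connected. If it has no edges, then $G$ is complete.

Otherwise take an Euler tour. Its edges are vertex-disjoint paths of $G'$. Each passage through a node arrives and departs at two distinct vertices of that clique, and we join these by an edge. At one passage through each node, we join them instead by a path through all unused vertices of the node. This gives a Hamilton cycle. ∎

**Lemma 7.** *Fix $\varepsilon>0$ and let $k\to\infty$. Let $G$ be an $n$-vertex graph with a frame that has $(1-o(1))n$ free vertices, $t=o(k)$ pieces and $b\le(2-\varepsilon)k$ loose ends. If $\delta(H)\ge k$ and $H$ is placed on $V(G)$ uniformly at random, then $H\cup G$ is a.a.s. Hamiltonian.*

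*Proof.* Choose two free vertices in each piece and call them *ports*. Let $W$ be the set of the other free vertices. Within each piece, split $W$ into *groups* of size $g=\lceil200n/k\rceil$, leaving fewer than $g$ vertices over. Since $tg=o(n)$, the groups cover $(1-o(1))n$ vertices. Their number $h$ therefore satisfies $k/400\le h\le k/200$.

For a fixed $u\in V(G)$, the set $N(u)$ is a uniformly random $k$-subset of $V(G)\setminus\{u\}$. We claim that a.a.s.:

- (J1) for each port $u$, fewer than $h/8$ groups contain at most one vertex of $N(u)$;
- (J2) for each loose end $u$, we have $|N(u)\cap W|\ge(1-\varepsilon/4)k$.

Any $\lceil h/8\rceil$ groups cover at least $n/9$ vertices. By Hoeffding's inequality, the probability that they contain at most $k/20$ vertices of $N(u)$ is at most $e^{-k/200}$. So (J1) fails with probability at most $2t\,2^he^{-k/200}=o(1)$. Similarly, (J2) fails with probability at most $2k\,e^{-\Omega(k)}=o(1)$. Assume both hold.

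**Connecting the pieces.** We maintain a partition of the pieces into classes. Each class has a *root* piece whose ports are unused. Initially every piece forms its own class.

While there are at least two classes, take a class containing at most $h/2$ groups, and let $u,v$ be the ports of its root. By (J1), at least $h/2-h/4-t>0$ groups lie outside this class, have not been used before, and contain at least two vertices of each of $N(u)$ and $N(v)$. In one such group choose distinct $x\in N(u)$ and $y\in N(v)$, and record the edges $ux$ and $vy$. Merge the two classes, keeping the root of the class that contains the group.

We obtain a spanning tree $T^*$ on the pieces. Each of its edges is represented by two recorded edges of $H$, and the recorded edges form a matching on free vertices. Let $W'$ be the set of vertices of $W$ on no recorded edge, so $|W\setminus W'|\le2t$.

**Attaching the loose ends.** Start with the paths of $\mathcal P$, together with the vertices of $W'$ as one-vertex paths. For each loose end $u$ in turn, add an edge $ux$, where $x\in N(u)\cap W'$ currently has degree at most $1$ and is not on the current path through $u$.

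At any time, at most $b/2$ vertices of $W'$ have degree $2$. At most one further vertex is excluded, namely the other end of the path through $u$. By (J2), the number of choices for $x$ is at least
$$(1-\varepsilon/4)k-2t-(1-\varepsilon/2)k-1>0.$$

We end with vertex-disjoint paths in which every vertex outside the nodes has degree $2$. Let $\mathcal L$ consist of those paths that have at least one edge. By (P), we can add to $\mathcal L$ one or two recorded edges for each edge of $T^*$ so that every piece has even degree. Now Lemma 6 applies. ∎

## 6. A frame in the random geometric graph

In this section $\lambda\to\infty$ and $\lambda=O(\log n)$. Write $B(x,\tau)$ for the closed ball, $B(x)=B(x,1)$, and $V(x)=|B(x)\cap\Omega|$, where $|\cdot|$ denotes volume.

Fix the positions of at most two vertices, and fix $i\ge0$. Since $\lambda^2=o(n)$, a subset of $\Omega$ of volume $v=O(1)$ contains exactly $i$ of the other vertices with probability
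$$(1+o(1))\,e^{-\lambda v}(\lambda v)^i/i!\,, \tag{4}$$
uniformly. Let $N_i$ be the number of vertices of degree $i$, so $\mu=\mathbb EN_1$. By (4),
$$\mu\sim\lambda^2\int_\Omega V(x)e^{-\lambda V(x)}\,dx . \tag{5}$$
Since $2^{-d}\theta\le V\le\theta$, we have $\mu=o(n)$ and $\mathbb EN_0=O(\mu/\lambda)$. Put
$$\Phi=\sum_{j=0}^dn^{1-j/d}\exp(-2^{-j}\theta\lambda).$$

**Lemma 8.** *There is a constant $C$ with $\lambda^{-C}\Phi\le\mu\le\lambda^C\Phi$. If $\mu\to\infty$, then a.a.s. $N_1\sim\mu$.*

*Proof.* The points within distance $1$ of exactly $j$ facets of $\Omega$ have total volume $O(\ell^{d-j})$ and satisfy $V\ge2^{-j}\theta$. The points within $1/\lambda$ of $j$ given mutually orthogonal facets, and farther than $1$ from the other facets, have volume of order $\ell^{d-j}\lambda^{-j}$ and satisfy $V\le2^{-j}\theta+O(1/\lambda)$. Both bounds now follow from (5).

Next consider $\mathbb E[N_1(N_1-1)]$. Pairs at distance greater than $2$ have disjoint unit balls, so by the calculation giving (4) they contribute at most $(1+o(1))\mu^2$. A clique contains at most two vertices of degree one, so a ball of radius $2$ contains $O(1)$ of them. The remaining pairs therefore contribute $O(\mu)$. Now apply Chebyshev's inequality. ∎

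**Lemma 9.** *Let $d\ge2$ and $\ell\ge4$. There are $c,\kappa>0$ and $\eta,\sigma\in(0,1/4)$, depending only on $d$, with the following properties.*

*(i) If $x,y\in\Omega$, $\tau=\|x-y\|\le\eta$ and $V(x)\le V(y)$, then the set*
$$E(x,y)=\big(\Omega\cap(B(x)\cup B(y))\big)\setminus B(x,\tau)$$
*has volume at least $V(x)+c\tau$.*

*(ii) Let $O$ be an intersection of $j\in\{0,\dots,d\}$ closed half-spaces with mutually orthogonal boundaries. If $S\subseteq O$ is compact and has diameter at least $\eta$, then the set*
$$S^+=\{z\in O:0<\operatorname{dist}(z,S)\le1-2\sigma\}$$
*has volume at least $2^{-j}\theta+\kappa$.*

*Proof.* (i) By symmetry, assume $x+[0,2]^d\subseteq\Omega$. Write $y=x+\tau e$ with $e$ a unit vector. Let $u$ be a unit vector with non-negative coordinates. The ray from $x$ in direction $u$ leaves $B(x)$ at distance $1$ and leaves $B(y)$ at distance $1+\tau\langle u,e\rangle+O(\tau^2)$. Integrating over these $u$ in polar coordinates gives
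$$|\Omega\cap(B(x)\triangle B(y))|\ge\tau\int|\langle u,e\rangle|\,du-O(\tau^2).$$
The integral is a positive continuous function of $e$, so it is at least $4c$ for some $c>0$. Hence
$$|\Omega\cap(B(x)\cup B(y))|=\frac{V(x)+V(y)+|\Omega\cap(B(x)\triangle B(y))|}2\ge V(x)+2c\tau-O(\tau^2).$$
Since $|B(x,\tau)|=O(\tau^2)$, the claim holds for small $\eta$.

(ii) First let $j=0$. Choose coordinates so that the diameter $w$ of $S$ is attained by the points $0$ and $(w,0,\dots,0)$. Then $S$ lies in the slab $0\le z_1\le w$. Outside the slab, $S^+$ contains two open half-balls of radius $1-2\sigma$, centred at these two points.

Let $p\in S$ maximise the second coordinate. Inside the slab, $S^+$ contains an open quarter of $B(p,\eta/2)$ on which $z_2>p_2$. So, for small $\sigma$ and $\kappa$,
$$|S^+|\ge\theta(1-2\sigma)^d+\tfrac14\theta(\eta/2)^d\ge\theta+2^d\kappa .$$

For general $j$, apply this to the union $\tilde S$ of the $2^j$ reflections of $S$ in the boundary hyperplanes. For $z\in O$ we have $\operatorname{dist}(z,\tilde S)=\operatorname{dist}(z,S)$. By symmetry, $O$ contains a $2^{-j}$ fraction of the volume obtained for $\tilde S$. ∎

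**Proposition 10.** *A.a.s. $G$ has a frame with $(1-o(1))n$ free vertices, $t$ pieces and $b$ loose ends, where the following bounds hold for a random variable $Z\ge0$.*

- *If $d\ge2$, then $t\le1+Z$, $b\le N_1+Z$ and $\mathbb EZ=o(\mu)$.*
- *If $d=1$, then $t\le1+Z$, $b\le Z$ and $\mathbb EZ\le n\lambda^{O(1)}e^{-(1-2\sigma)\lambda}$, for any prescribed constant $\sigma\in(0,1/4)$.*

*Proof.* For $d\ge2$ take the constants from Lemma 9. Tile $\Omega$ by closed cubic *cells* of side $s=\ell/\lceil\ell\sqrt d/\sigma\rceil$. They have diameter at most $\sigma$, and almost surely no vertex lies on a cell boundary.

Two cells, possibly equal, are *joined* if their distance is at most $1-2\sigma$. The vertices in two joined cells form a clique. Each cell is joined to at most $D=D(d,\sigma)$ cells.

A cell is *heavy* if it contains at least $M$ vertices, and *light* otherwise. The constant $M=M(d,\sigma)$ is chosen in Step 4. By (4), even given the position of one vertex,
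$$\mathbb P\big(\text{all cells in a given set of }O(1)\text{ cells of total volume at least }v\text{ are light}\big)\le\lambda^{O(1)}e^{-\lambda v}. \tag{6}$$

A *cluster* is the union of the cells in a component of the graph formed by the heavy cells under the relation "joined".

Index the cells by integer vectors, and measure *index distance* in the maximum norm. Fix integer constants $a\ge2\theta/s^d$ and $q\ge1+1/s$. Joined cells are at index distance at most $q$. For $d\ge2$, a cluster is *large* if two of its cells are at index distance at least $aq$. Otherwise it is *small*, and it has diameter at most $R=aq\sigma$. For $d=1$, every cluster is called large.

The nodes of our frame are the vertex sets of the cells in large clusters. The pieces will correspond to the large clusters. A vertex is *good* if its cell is joined to a cell of a large cluster, and *bad* otherwise.

Every small cluster touches a light cell. So every vertex outside the nodes is within bounded distance of a light cell. By (6) and Markov's inequality, a.a.s. there are $o(n)$ such vertices.

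Steps 1 and 2 treat $d\ge2$, and Step 3 treats $d=1$.

**Step 1: counting large clusters.** A *window* is a cube of $w^d$ cells in $\Omega$, where $w=2(a+1)q+1$. A *slice* of a window is an axis-parallel layer one cell thick. A slice is heavy if all its cells are heavy. A window is *sound* if it has fewer than $a$ light cells. By (6) and Lemma 8, the number $f$ of unsound windows satisfies
$$\mathbb Ef\le n\lambda^{O(1)}e^{-2\theta\lambda}=o(\mu).$$

A sound window has a heavy slice in each direction, and slices in different directions share a cell. As $d\ge2$, all its heavy slices lie in one cluster, which we call its *main cluster*. Two sound windows that differ by a shift of one cell share $w-1\ge a$ parallel slices. One of these is heavy, so the two windows have the same main cluster.

A grid graph has a Hamilton path, so we can list all windows with consecutive ones differing by such a shift. It follows that there are at most $1+f$ main clusters.

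Now let $K$ be a large cluster. It contains a path of joined cells that starts at some cell $c_0$ and stops on first reaching index distance at least $aq$ from $c_0$. This path stays within index distance $(a+1)q$ of $c_0$, so it lies in a window. It meets at least $a$ parallel slices of that window. If the window is sound, one of these slices is heavy, so $K$ is its main cluster. Otherwise $K$ has a cell in an unsound window. Hence the number of large clusters satisfies
$$t\le1+(1+w^d)f .$$

**Step 2: covering the bad vertices.** Let $Y$ be the set of bad vertices that have another bad vertex at distance in $(\eta,2]$. We first show that $\mathbb E|Y|=o(\mu)$.

Let $x\in Y$, with such a partner $y$. Let $S$ be the union of $\{x,y\}$ and all clusters within distance $1-2\sigma$ of $x$ or $y$. These clusters are small, because $x$ and $y$ are bad.

Suppose exactly $j$ facets of $\Omega$ are within distance $R+4$ of $x$. For large $n$ they are mutually orthogonal. Let $O\supseteq\Omega$ be the intersection of the corresponding half-spaces. The set $S^+$ of Lemma 9(ii) lies in $O\cap B(x,R+4)\subseteq\Omega$. Every cell meeting $S^+$ is light, since a heavy one would belong to a cluster contained in $S$.

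So, among the $O(1)$ cells meeting $B(x,R+4)$, some set of total volume at least $2^{-j}\theta+\kappa$ consists of light cells. The positions $x$ with a given $j$ have volume $O(\ell^{d-j})$. By (6) and Lemma 8,
$$\mathbb E|Y|\le\lambda^{O(1)}e^{-\kappa\lambda}\Phi=o(\mu).$$

Call an ordered pair $(x,y)$ of distinct vertices *tight* if $\|x-y\|\le\eta$, $V(x)\le V(y)$, and $E(x,y)$ contains at most one vertex. By Lemma 9(i), (4) and (5), the expected number of tight pairs is at most
$$O(\lambda^3)\int_\Omega e^{-\lambda V(x)}dx\int_{\mathbb R^d}e^{-c\lambda\|z\|}dz=O(\lambda^{1-d}\mu)=o(\mu).$$
We use tight pairs through the following observation.

> (T) If a set $S'$ of at least two vertices has diameter at most $\eta$ and has at most one neighbour outside $S'$, then $S'$ contains a tight pair.

Indeed, take $x,y\in S'$ attaining the diameter, with $V(x)\le V(y)$. Then $S'\subseteq B(x,\|x-y\|)$, so every vertex in $E(x,y)$ is an outside neighbour of $S'$.

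Any two bad vertices outside $Y$ are at distance at most $\eta$ or more than $2$. These vertices therefore split into cliques of diameter at most $\eta$, at mutual distances greater than $2$. Call these cliques *clumps*. Distinct clumps are not adjacent and have no common neighbour.

A clump is *exceptional* if it has a neighbour in $Y$, contains a tight pair, or is an isolated vertex of $G$. The number of exceptional clumps is at most $|Y|+N_0$ plus the number of tight pairs. Cover each exceptional clump by one path, and each vertex of $Y$ by a one-vertex path. The expected number of these paths is $o(\mu)$.

Let $S$ be any other clump. All its outside neighbours are good. We cover $S$ by one path as follows.

- If $S=\{v\}$, join $v$ to two neighbours, or to its only neighbour if it has degree one.
- If $|S|\ge2$ and two disjoint edges leave $S$, connect them by a path through all of $S$.
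- Otherwise $|S|\ge2$ and, by König's theorem, a single vertex $z$ meets all edges leaving $S$. Applying (T) to $S\setminus\{z\}$ shows that $S=\{v,z\}$, where $v$ has degree one. Applying (T) to $S$ shows that $z$ has a neighbour $x\notin S$. Use the path $vzx$.

In these paths every bad end is a vertex of degree one, counted once.

We have now covered all bad vertices by disjoint paths. The number of bad ends is at most $N_1$ plus a random variable of mean $o(\mu)$. Each clump uses at most two good vertices, both within distance $1$ of it. Since clumps are more than $2$ apart, at most $C_0=C_0(d)$ good vertices are used in any cell.

**Step 3: the case $d=1$.** Between consecutive clusters there is a run of light cells of length greater than $1-2\sigma$. Also, all cells within distance $1-2\sigma$ of a bad vertex are light, and they have total length at least $1-2\sigma$. By (6), both the number of gaps between clusters and the number of bad vertices have expectation at most $n\lambda^{O(1)}e^{-(1-2\sigma)\lambda}$. Cover the bad vertices by one-vertex paths, and put $C_0=0$.

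**Step 4: completing the frame.** In each cell whose vertices are good but do not form a node, cover the vertices not yet used, if any, by one more path. Then extend every path end that is good but lies in no node, by an edge to a new vertex in a node whose cell is joined to its own. A one-vertex path is extended at both ends. Each cell contains at most $C_0+2$ such ends.

Finally, let $T$ consist of a spanning tree of the cells of each large cluster. Reserve two edges on new vertices for each edge of $T$.

Altogether at most $C_0+D(C_0+2)+2D$ vertices of each node are used. With $M=(D+1)(C_0+4)$, all the choices are possible and each node keeps two free vertices. Only $O(\ell^d)=o(n)$ vertices in nodes are not free. The loose ends are exactly the bad ends counted in Step 2 or Step 3. This proves the proposition. ∎

## 7. Sublinear minimum degree

The frame of Proposition 10 can be chosen from the unlabelled point set. So Lemma 7 applies conditionally on that set.

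**Proof of Theorem 2.** (i) By Lemma 8, Proposition 10 and Markov's inequality, a.a.s. there is a frame with $(1-o(1))n$ free vertices, $t=o(\mu)$ and $b\le(1+o(1))\mu$. Lemma 7 with $k=\lceil(\frac12+\varepsilon)\mu\rceil$ gives the first assertion.

Now let $k\le(\frac12-\varepsilon)\mu$, so $k=o(n)$. The expected number of vertices of $A_0$ with degree one in $G$ is $\mu k/n=o(\mu)$. So a.a.s. there are $(1-o(1))\mu>2k$ such vertices outside $A_0$. In a Hamilton cycle of $K_{k,n-k}\cup G$, each of them would need an edge to $A_0$. But the cycle has at most $2k$ edges meeting $A_0$.

(ii) Put $L=\log(n/k)$. The points farther than $1$ from the boundary of $\Omega$ contribute
$$(1+o(1))\,n\theta\lambda e^{-\theta\lambda}\sim e^{-x}k$$
to (5). As in Lemma 8, the other points contribute at most
$$\lambda^{O(1)}\sum_{j=1}^dn^{1-j/d}e^{-2^{-j}L}=k\lambda^{O(1)}\sum_{j=1}^dn^{-j/d}e^{(1-2^{-j})L}\le k\lambda^{O(1)}n^{-c/2}=o(k).$$
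Here we used $L\le(2/d-c)\log n$ and $2(1-2^{-j})\le j$. Thus $\mu\sim e^{-x}k$, and (i) applies. ∎

**Proof of Theorem 1(b).** Note that $\lambda^*\to\infty$ and $\lambda^*=O(\log n)$. For $d\ge2$ we have
$$\log(n^{1-j/d}/k)\le2^{-j}\theta\lambda^*\quad\text{for all }0\le j\le d,\text{ with equality for some }j. \tag{7}$$

Let $\lambda=(1+\varepsilon)\lambda^*$. For $d\ge2$, Lemma 8 and (7) give
$$\mu/k\le\lambda^{O(1)}\exp(-\varepsilon2^{-d}\theta\lambda^*)\to0 .$$
For $d=1$, choose $\sigma$ with $(1-2\sigma)(1+\varepsilon)>1$. Then $n\lambda^{O(1)}e^{-(1-2\sigma)\lambda}=o(k)$.

In both cases Proposition 10 a.a.s. gives a frame with $t-1=o(k)$ and $b=o(k)$. Passing to subsequences, we may assume that $k\to\infty$ or that $k$ is constant. In the first case apply Lemma 7. In the second case $t=1$ and $b=0$, and Lemma 6 applies with $\mathcal L=\mathcal P$.

Now let $\lambda=(1-\varepsilon)\lambda^*$. For $d\ge2$, Lemma 8 and the equality in (7) give $\mu/k\to\infty$, so Theorem 2(i) applies.

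For $d=1$, put $n'=n-k$, and let $X$ be the number of gaps longer than $1$ between consecutive points of $G-A_0$. Then
$$\mathbb EX=(n'-1)(1-r)^{n'}\ge(1-o(1))\,k\,(n/k)^\varepsilon .$$
Two given gaps are both long with probability $(1-2r)^{n'}\le(1-r)^{2n'}$, so $\operatorname{Var}X\le\mathbb EX$. Hence a.a.s. $\operatorname{pc}(G-A_0)>X>k$, and (1) applies. ∎

**Proof of Corollary 3.** In Theorem 1(b) we have $\lambda^*\le C_1\log(n/k)$, where $C_1=2^d/\theta$.

We claim that $\lambda_d(\alpha)\le2C_1\log(1/\alpha)$ for all small $\alpha$. Suppose this fails along a sequence $\alpha_i\to0$. By Theorem 1(a), there are $n_i\to\infty$ such that, with $n=n_i$, $k=\lceil\alpha_in_i\rceil$ and $\lambda=2C_1\log(1/\alpha_i)$, the graph $K_{k,n-k}\cup G$ is Hamiltonian with probability less than $1/2$. This contradicts Theorem 1(b).

The function $\lambda_d$ is bounded on $[\alpha_0,1/2)$ for each $\alpha_0>0$. So there is $C_2\ge C_1$ with $\lambda_d(\alpha)\le C_2\log(1/\alpha)$ for all $\alpha\in(0,1/2)$.

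Take $C=3C_2$. Passing to subsequences, assume that $\alpha(n)\to\beta\in[0,1/2]$. If $\beta=0$, apply Theorem 1(b) with $k=\lceil\alpha n\rceil$. Otherwise apply Theorem 1(a) with $k=\lceil\beta^2n\rceil$, using $\lambda_d(\beta^2)\le2C_2\log(1/\beta)$. ∎
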